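\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newenvironment{thma}[1][Theorem]{\begin{trivlist}\item[\hskip\labelsep{\bfseries #1}]}{\end{trivlist}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cay}{Cay}

\newcommand{\MZ}{\mathbb{Z}}
\newcommand{\MQ}{\mathbb{Q}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Universal theory of rigid solvable groups]{Universal theory of rigid solvable groups: unbounded derived length}
\author{Claude}
\date{Autonomous unpublished manuscript}

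\begin{document}

\begin{abstract}
We give an algorithm deciding whether a finite system of group equations and inequations has a solution in some iterated wreath product of infinite cyclic groups, when the number of factors is not specified. Equivalently, the class of all rigid solvable groups has decidable universal theory. We also show that membership in the intersection of Harvey's torsion-free derived series is decidable in every finitely presented group.
\end{abstract}

\maketitle

\section{Introduction}

Put $Z_0=1$ and $Z_{m+1}=\MZ\wr Z_m$, where $\wr$ is the restricted wreath product. Repeated use of the Magnus embedding \cite{Magnus} places every free solvable group of finite rank inside one of these groups. Their finitely generated subgroups are exactly the finitely generated \emph{rigid} groups of Myasnikov and Romanovskiy \cite{MR-Krull}. Universal theories of such groups are well understood when the derived length is fixed. Chapuis \cite{Chapuis} proved that each $Z_m$ has decidable universal theory, and Myasnikov and Romanovskiy \cite{MR-Universal} gave recursive universal axioms for the rigid groups of each given length. For equations with coefficients, on the other hand, the problem in iterated wreath products is undecidable \cite{KM}.

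These results leave open the problem for the whole class. One can test a system in $Z_1,Z_2,\ldots$ in turn, but nothing says when to stop. For larger classes no stopping rule exists: by theorems of Kharlampovich, the universal theories of solvable groups and of finite nilpotent groups are undecidable \cite{Kh81,Kh83}. The closest positive result known to us is due to Ionin, Ivanov, Kuzminskiy and Mikhailov \cite{IIKM}. They treat groups with the same nilpotent quotients as a free group, and deduce that the vanishing of all Milnor invariants of a link is decidable. The following theorems need no assumption on the equations or on the presentation.

\begin{thma}{\bf \ref{th:universal}.}
The universal theory of the class of all rigid groups is decidable. It coincides with the universal theory of the class $\{Z_m\mid m\ge 0\}$.
\end{thma}

\begin{thma}{\bf \ref{th:limit}.}
A finitely generated group satisfies this theory if and only if it is fully residually rigid.
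\end{thma}

The same method applies to the torsion-free derived series $G_H^{(j)}$, which Harvey \cite{Harvey} introduced to construct homology cobordism invariants (see also \cite{CH}).

\begin{thma}{\bf \ref{th:harvey}.}
There is an algorithm which, given a finite presentation of a group $G$ and a word $w$, decides whether $w\in\bigcap_{j<\omega}G_H^{(j)}$.
\end{thma}

\begin{thma}{\bf \ref{th:ranks}.}
There is an algorithm which, given a finite presentation of $G$, finds an index after which the ranks of the modules $G_H^{(j)}/G_H^{(j+1)}$ are constant, and computes their eventual value.
\end{thma}

To prove these theorems we write down first order axioms for rigid series of arbitrary order type. We then show that a finitely generated subgroup of any model is approximated by ordinary rigid groups. The difficulty lies at the limit stages of such a series. It is resolved by Theorem \ref{th:relative}: a finitely generated residually rigid group is finitely presented relative to subgroups on which all derivations are inner. The proof of that theorem adapts the argument of Tursunbaev and Ignatev for parafree groups \cite[Sections 3, 4]{TI} and the related argument in \cite[Section 2]{IIKM}. Our algorithms search for formal proofs, and we obtain no explicit bound on their running time.

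\subsection{Systems and universal theories}

Throughout, $F$ is a free group with a finite basis $x_1,\ldots,x_n$. A \emph{system} is a finite set of conditions $u=1$ and $v\ne 1$ with $u,v\in F$. A \emph{solution} in a group $G$ is a homomorphism $F\to G$ satisfying them. The universal theory of a class of groups is decidable if and only if one can decide whether a system has a solution in some member of the class.

A group is \emph{residually} in a class if each nontrivial element survives in some quotient from the class. It is \emph{fully residually} in the class if any finitely many nontrivial elements survive in one such quotient. We abbreviate ``residually torsion-free nilpotent'' to RTFN.

\subsection{Flows and derivations}

Let $Q=F/N$. The Cayley graph $\Cay(Q)$ has an edge from $g$ to $gx_l$ for every $g\in Q$ and every $l$, so its rational $1$-chains form the left module $(\MQ Q)^n$. For $w\in F$ let
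$$
\partial w=\left(\frac{\partial w}{\partial x_1},\ldots,\frac{\partial w}{\partial x_n}\right)\in(\MZ F)^n
$$
be the row of Fox derivatives. Its image over $\MZ Q$ is the \emph{flow} of $w$, that is, the chain traced by $w$ from the identity (see \cite{MRUV}). By \cite{Magnus}, flows identify the $\MZ Q$-module $N/[N,N]$ with the module of integral $1$-cycles. For a finite set $R\subset F$ we write $\partial R$ for the matrix with rows $\partial r$, $r\in R$.

A \emph{derivation} from a group to a left module is a map with $\delta(uv)=\delta(u)+u\,\delta(v)$. It is \emph{inner} if it has the form $g\mapsto (g-1)a$. Every derivation of $F$ satisfies
\begin{equation}\label{eq:fox}
\delta(w)=\sum_{l}\frac{\partial w}{\partial x_l}\,\delta(x_l).
\end{equation}

\subsection{Rigid groups: basic facts}

A group $G$ is \emph{rigid} if it has a normal series
$$
G=G_0\ge G_1\ge\cdots\ge G_m=1
$$
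in which each $G_i/G_{i+1}$ is abelian and is torsion-free as a $\MZ[G/G_i]$-module. The groups $Z_m$ are rigid, and subgroups of rigid groups are rigid. A rigid group is poly-(torsion-free abelian), so its group ring is a left and right Ore domain. The next two lemmas are standard (cf.\ \cite{MR-Krull}), and we include short proofs.

\begin{lemma}\label{le:embedding}
Let $G$ be a finitely generated rigid group with a series as above. For each $i<m$ there is a derivation $\delta_i\colon G\to\MZ[G/G_i]^k$, for some $k$, such that $G_{i+1}=\{g\in G_i\mid\delta_i(g)=0\}$. Moreover, $G$ embeds in $Z_{m+1}$.
\end{lemma}

\begin{proof}
Put $B=G/G_i$ and $A=G_i/G_{i+1}$, and let $\CK$ be the Ore field of $\MZ B$. Then $A$ embeds in $V=\CK\otimes_{\MZ B}A$. We claim that $H^2(B;V)=0$. This is clear if $B=1$. Otherwise take a nontrivial abelian normal subgroup $B_0\le B$ and $1\ne b\in B_0$. The element $b-1$ acts on $H^*(B_0;V)$ both invertibly and as zero. Hence $H^*(B_0;V)=0$, and the Hochschild--Serre spectral sequence proves the claim.

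Consequently $G_i\to A\subseteq V$ extends to a derivation $G\to V$. Its values generate a finitely generated $\MZ B$-submodule of some $\CK^k$. Multiplying on the right by a common denominator gives $\delta_i$. In particular, $G/G_{i+1}$ embeds in $\MZ^k\wr B$.

If $B$ has infinite index in $Z_l$, then $\MZ[Z_l]$ is a free $\MZ B$-module of infinite rank. So $\MZ^k\wr B$ embeds in $Z_{l+1}$ with infinite index. Starting with $1\le Z_1$ we obtain $G\le Z_{m+1}$.
\end{proof}

A group is \emph{RFRS} if it has a chain $Q=Q_0\ge Q_1\ge\cdots$ of normal subgroups of finite index, with trivial intersection, such that $Q_{i+1}$ contains the kernel of $Q_i\to H_1(Q_i;\MQ)$. A finitely generated group which is residually (poly-$\MZ$ and virtually abelian) is RFRS \cite[Theorem 6.3]{OS}.

\begin{lemma}\label{le:residual}
A finitely generated residually rigid group is RTFN and RFRS.
\end{lemma}

\begin{proof}
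Let $\mathcal C$ be either the class of finitely generated torsion-free nilpotent groups or the class of virtually abelian poly-$\MZ$ groups. Both are closed under subgroups and finite direct products. By Lemma \ref{le:embedding} it suffices to show that $\MZ\wr B$ is residually in $\mathcal C$ whenever $B$ is. Passing to quotients of $B$ which separate a given finite set, we may assume $B\in\mathcal C$.

In the first case the powers of the augmentation ideal $\mathfrak a$ of $\MQ B$ have zero intersection \cite{Jennings}, and we use the images of $\MZ\wr B$ in the torsion-free nilpotent groups $(\MQ B/\mathfrak a^k)\rtimes B$. In the second case we use the groups $\MZ[B/B_1]\rtimes B$, where $B_1$ runs over the normal subgroups of finite index.
\end{proof}

\subsection{Division rings and ranks}

We need the following result.

\begin{theorem*}[{\cite{JL}, \cite[Corollary 1.3]{Jaikin}}]
Let $Q$ be a countable RTFN group. The division closure $\CD_Q$ of $\MQ Q$ in the algebra of operators affiliated with the von Neumann algebra of $Q$ is a division ring. For every matrix $M$ over $\MQ Q$:
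\begin{itemize}
\item[(R1)] the rank $\rk_QM$ of $M$ over $\CD_Q$ equals the von Neumann rank of $M$;
\item[(R2)] the image of $M$ under any homomorphism from $\MQ Q$ to a division ring has rank at most $\rk_QM$.
\end{itemize}
\end{theorem*}

Automorphisms of $Q$ extend to $\CD_Q$. If $Q$ is finitely generated and rigid, then $\CD_Q$ is its Ore field. By (R1) and the basic properties of von Neumann dimension \cite[Chapter 1]{Luck}, the following hold for a subgroup $W\le Q$.
\begin{itemize}
\item[(R3)] If $M$ has entries in $\MQ W$, then $\rk_WM=\rk_QM$.
\item[(R4)] If $W$ has finite index $e$ and a matrix $M$ over $\MQ Q$ is regarded as a map of free $\MQ W$-modules, then its rank over $\CD_W$ is $e\cdot\rk_QM$.
\end{itemize}
When $M$ has entries in $\MZ F$ and $Q=F/N$, we write $\rk_NM$ for the rank of its image over $\CD_Q$.

Invertibility is witnessed by finitely many equalities and inequalities in $Q$, through the usual polynomial approximation of the projection onto a kernel. Let $M$ be a square matrix over $\MZ F$. Let $M^*$ be its transpose with all group elements inverted. Put $c=1+\|M\|^2$, where $\|M\|$ is the sum of the absolute values of all coefficients of all entries. Write the sum of the diagonal entries of $(c\cdot\mathrm{Id}-MM^*)^k$ as
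$$
p_k=\sum_{w\in F}p_k(w)\,w .
$$
A \emph{certificate} for $M$ is a pair $(k,E)$ with $k\ge1$, $E\subseteq\supp p_k$ and $\sum_{w\in E}p_k(w)<c^k$. A normal subgroup $N$ \emph{matches} the certificate if $N\cap\supp p_k=E$.

\begin{lemma}\label{le:certificate}
Let $Q=F/N$ be RTFN. A square matrix $M$ over $\MZ F$ is invertible over $\CD_Q$ if and only if $N$ matches some certificate for $M$.
\end{lemma}

\begin{proof}
The number $c^{-k}\sum_{w\in N}p_k(w)$ is the von Neumann trace $\tr_Q(\mathrm{Id}-MM^*/c)^k$. Since $0\le MM^*\le c$, these numbers decrease to the von Neumann dimension of the kernel. By (R1) that dimension is a nonnegative integer, and it is zero exactly when $M$ is invertible over $\CD_Q$.
\end{proof}

\begin{corollary}\label{co:continuity}
Let $F/N$ be RTFN and let $M$ be any matrix over $\MZ F$. There is a finite set $\Omega\subseteq F\setminus N$ such that $\rk_{N'}M=\rk_NM$ whenever $F/N'$ is RTFN, $N\le N'$ and $N'\cap\Omega=\emptyset$.
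\end{corollary}

\begin{proof}
One inequality is (R2). For the other, take a square submatrix of size $\rk_NM$ which is invertible over $\CD_{F/N}$, and a certificate $(k,E)$ for it matched by $N$. Put $\Omega=\supp p_k\setminus E$. Then $N'$ matches the same certificate.
\end{proof}

For an epimorphism $\chi\colon W\to\MZ$, the \emph{Novikov ring} $\widehat{\MQ W}^{\chi}$ consists of the formal sums of elements of $W$ with rational coefficients whose support meets each set $\{\chi\le a\}$ in a finite set. We use Kielak's theorem in the case of a two-term chain complex.

\begin{theorem*}[{\cite[Theorem 5.2]{Kielak}}]
Let $Q$ be a nontrivial finitely generated RFRS group and let $U$ be a square matrix over $\MQ Q$ of full von Neumann rank. Then there are a subgroup $W\le Q$ of finite index and an epimorphism $\chi\colon W\to\MZ$ such that $U$, regarded as a map of free $\MQ W$-modules, is invertible over both $\widehat{\MQ W}^{\chi}$ and $\widehat{\MQ W}^{-\chi}$.
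\end{theorem*}

\section{Refining a quotient by flows}

Let $Q=F/N$ be RTFN and let $R$ be a finite subset of $N$. Define
$$
N[R]=\{w\in N\mid \rk_N\partial(R\cup\{w\})=\rk_N\partial R\}.
$$
Thus $N[R]$ consists of the words in $N$ whose flows lie in the left $\CD_Q$-span $\Lambda$ of the flows of $R$. It is the kernel of the homomorphism
$$
F\to(\CD_Q^n/\Lambda)\rtimes Q,\qquad w\mapsto(\partial w+\Lambda,\ wN).
$$
In particular, $N[R]$ is normal and the $\MZ Q$-module $N/N[R]$ embeds in a vector space over $\CD_Q$. Hence $F/N[R]$ is rigid whenever $F/N$ is.

\begin{proposition}\label{pr:successor}
If $F/N$ is fully residually rigid and $R\subseteq N$ is finite, then $F/N[R]$ is fully residually rigid.
\end{proposition}

\begin{proof}
Let $w_1,\ldots,w_k\notin N[R]$. By Corollary \ref{co:continuity} there is a normal subgroup $N'\ge N$ such that:
\begin{itemize}
\item $F/N'$ is rigid;
\item $N'$ contains no $w_l$ lying outside $N$;
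\item $\rk_{N'}$ and $\rk_N$ agree on $\partial R$ and on every $\partial(R\cup\{w_l\})$.
\end{itemize}
Then no $w_l$ belongs to $N'[R]$. On the other hand, for every $w\in N[R]$ property (R2) gives
$$
\rk_{N'}\partial(R\cup\{w\})\le\rk_N\partial(R\cup\{w\})=\rk_N\partial R=\rk_{N'}\partial R .
$$
Therefore $N[R]\le N'[R]$. So $F/N'[R]$ is a rigid quotient of $F/N[R]$ in which all the $w_l$ survive.
\end{proof}

\section{Relative presentations}

A finitely generated residually rigid group need not be finitely presented, as $\MZ\wr\MZ$ shows. In this section we confine all but finitely many of its relations to subgroups of a special kind.

\begin{definition}\label{de:special}
Let $Q=F/N$ be RTFN. A subgroup $P=\langle c_1,\ldots,c_k\rangle\le F$ is \emph{special} for $N$ if there are an element $s\in F\setminus N$ and words $u_1,\ldots,u_k$ in letters $z_1,\ldots,z_k$ such that:
\begin{itemize}
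\item[(a)] the elements $r_l=s\,c_l\,s^{-1}u_l(c_1,\ldots,c_k)^{-1}$ belong to $N$;
\item[(b)] the $k\times k$ matrix
$$
M_P=s\cdot\mathrm{Id}-\left(\frac{\partial u_l}{\partial z_{l'}}(c_1,\ldots,c_k)\right)_{l,l'}
$$
is invertible over $\CD_Q$.
\end{itemize}
\end{definition}

\subsection{Slabs in the Cayley graph}

Fix a residually rigid group $Q=F/N$ with $1\ne N\ne F$. By Lemma \ref{le:residual} it is RTFN and RFRS. Choose a finite set $R\subset N$ whose flows form a basis of the $\CD_Q$-span of all cycles of $\Cay(Q)$. After renumbering the generators we have $\partial R=(U\ \ V)$, where $U$ is square and invertible over $\CD_Q$. We call an edge of $\Cay(Q)$ \emph{bound} if its label corresponds to a column of $U$, and \emph{free} otherwise. Accordingly we write a $1$-chain as $z=(z_b,z_f)$.

Apply Kielak's theorem to $U$, obtaining $W$ and $\chi$. Put $K=\ker\chi$ and fix $t\in W$ with $\chi(t)=1$. Choose representatives $g_1,\ldots,g_e$ of the cosets $Wg$. For $u\in W$, declare every edge with origin $ug_a$ to have \emph{height} $\chi(u)$. The edges of height $0$ form a $\MQ W$-basis of the module of $1$-chains. In this basis the cycles $g_a\,\partial r$, for $r\in R$, are the rows of a matrix $(U_W\ \ V_W)$, and $U_W$ is invertible over both Novikov rings.

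For an integer $L\ge1$, to be chosen below, let $\Delta_a$ be the subgraph of $\Cay(Q)$ containing all vertices, all free edges, and the bound edges with heights in $[a+1,a+L]$.

\begin{lemma}\label{le:slab}
If $L$ is large enough, then:
\begin{itemize}
\item[(a)] $\Delta_a$ is connected for every $a\in\MZ$;
\item[(b)] every $1$-cycle supported in $\Delta_0$ involves only edges with heights in $[1-L,2L]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $y$ be a bound edge of height $0$, viewed as a basis row. Truncating $yU_W^{-1}$ in $\widehat{\MQ W}^{\chi}$, we find a row $\lambda$ over $\MQ W$ such that $y-\lambda U_W$ involves only positive heights. Subtract the cycle $\lambda(U_W\ \ V_W)$ from the edge $y$. The result is a finite chain with the same boundary as $y$, all of whose bound edges are higher than $y$. Using $-\chi$ we get such a chain whose bound edges are lower than $y$.

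There are finitely many $W$-orbits of edges. So, for large $L$, every bound edge of height $h$ has the same boundary as some chain in $\Delta_h$, and as some chain in $\Delta_{h-L-1}$. Use the first replacement when $h\le0$ and the second when $h>L$. By induction on the distance from $h$ to $[1,L]$, every edge of $\Cay(Q)$ has the same boundary as a chain in $\Delta_0$. Its endpoints therefore lie in one component of $\Delta_0$. Thus $\Delta_0$ is connected, and so is $\Delta_a=t^a\Delta_0$.

(b) Let $z$ be any $1$-cycle. Adding the row $z$ to $\partial R$ does not increase the rank over $\CD_Q$. By (R4), adding it to $(U_W\ \ V_W)$ gives a matrix of rank at most $e|R|$ over $\CD_W$. The ring $\widehat{\MQ W}^{\chi}$ lies in the division ring $\CD_K((t))$ of twisted Laurent series. By (R2), the rank over this division ring is also at most $e|R|$, which is the size of $U_W$. Since $U_W$ is invertible there, we conclude that
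$$
z_f=z_b\,U_W^{-1}V_W\quad\text{over }\widehat{\MQ W}^{\chi}.
$$
For large $L$, all entries of $U_W^{-1}V_W$ are supported in $\{\chi\ge-L\}$. So if $z_b$ involves only heights $\ge1$, then $z_f$ involves only heights $\ge1-L$. The same argument with $-\chi$ gives the upper bound.
\end{proof}

\begin{lemma}\label{le:splitting}
There are finitely generated subgroups $\tilde B_1,\ldots,\tilde B_q\le F$, with images $B_1,\ldots,B_q$ in $Q$, such that:
\begin{itemize}
\item[(a)] $K$ is the free product of $B_1,\ldots,B_q$ and a free group;
\item[(b)] $N$ is normally generated by a finite set together with the subgroups $N\cap\tilde B_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $L$ as in Lemma \ref{le:slab}. Call an edge of $\Delta_0$ \emph{outer} if its height is not in $[1-L,2L]$. An outer edge lies on no circuit of $\Delta_0$, so it is a bridge. Let $\Sigma$ be obtained from $\Delta_0$ by deleting the outer edges. Collapsing each component of $\Sigma$ to a point turns $\Delta_0$ into a tree. The group $K$ acts on this tree without inversions and with trivial edge stabilizers.

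The edges of $\Sigma$ form finitely many $K$-orbits. Hence there are finitely many orbits of components of $\Sigma$ that contain an edge, and the stabilizer of such a component acts on it freely with finite quotient. Every other component is a single vertex and has trivial stabilizer. By Bass--Serre theory \cite{Serre}, $K$ is the free product of a free group and the stabilizers $B_1,\ldots,B_q$ of suitable orbit representatives $Y_1,\ldots,Y_q$ of the components containing an edge.

Choose $v_j\in F$ representing a vertex of $Y_j$. The labels of the loops in the finite graph $B_j\backslash Y_j$ based at the image of that vertex form a finitely generated subgroup $A_j\le F$. The subgroup $\tilde B_j=v_jA_jv_j^{-1}$ maps onto $B_j$. This proves (a).

By Lemma \ref{le:slab}(a), the endpoints of a bound edge of height $h$ can be joined by a path in $\Delta_h$ and by a path in $\Delta_{h-L-1}$. Choose these paths $W$-equivariantly. The loops formed by a bound edge and one of its two paths then have only finitely many different labels, all lying in $N$. By the induction used in Lemma \ref{le:slab}(a), these relators transform every loop of $\Cay(Q)$ into a loop of $\Delta_0$. Since outer edges are bridges, a loop of $\Delta_0$ is homotopic to a product of conjugates of loops in components of $\Sigma$. The label of a loop in a $K$-translate of $Y_j$ is conjugate in $F$ to an element of $N\cap\tilde B_j$. This proves (b).
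\end{proof}

\subsection{Special subgroups}

\begin{theorem}\label{th:relative}
Let $F/N$ be residually rigid. There are a finite set $S_0\subseteq N$ and finitely many special subgroups $P_1,\ldots,P_h$ such that $N$ is normally generated by $S_0$ and the subgroups $N\cap P_1,\ldots,N\cap P_h$.
\end{theorem}

\begin{proof}
If $N=1$ or $N=F$, take $h=0$. Otherwise keep the notation above. By Grushko's theorem, each $B_j$ is the free product of a free group of finite rank and finitely many finitely generated, freely indecomposable, noncyclic groups. Let $C_1,\ldots,C_h$ be all the factors of the latter kind, over all $j$. Then $K$ is the free product of $C_1,\ldots,C_h$ and a free group. Lift a finite generating set of $C_i$ to $F$, and let $P_i$ be the subgroup generated by the lifts.

Fix $j$. Let $\tilde B_j'$ be generated by the $P_i$ coming from $B_j$ and by lifts of a basis of the free factor of $B_j$. Each generator of $\tilde B_j$ differs from an element of $\tilde B_j'$ by an element of $N$. So, modulo finitely many elements of $N$, every element of $N\cap\tilde B_j$ equals an element of $N\cap\tilde B_j'$. By the normal form theorem for free products, the latter is a consequence of the subgroups $N\cap P_i$. Together with Lemma \ref{le:splitting}(b), this gives the assertion about normal generation.

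It remains to show that each $P_i$ is special. Let $C$ be a $K$-conjugate of one of the $C_i$. By the Kurosh subgroup theorem, $tCt^{-1}\le C'$ and $t^{-1}C't\le C''$, where $C'$ and $C''$ are again such conjugates. Distinct subgroups of this form intersect trivially, so $C=C''$ and $tCt^{-1}=C'$. Thus $t$ permutes the finitely many $K$-conjugacy classes of $C_1,\ldots,C_h$. It follows that each $C_i$ is normalized by an element of $W$ on which $\chi$ takes some value $d>0$. A lift $s\in F$ of this element satisfies condition (a) of Definition \ref{de:special} for suitable words $u_l$.

The image of $M_{P_i}$ has entries in $\MQ W$. The homomorphism $\MQ W\to\MQ(\tau)$, $u\mapsto\tau^{\chi(u)}$, takes it to $\tau^d\,\mathrm{Id}-A$ with $A$ an integer matrix, and this matrix is invertible. By (R2) and (R3), $M_{P_i}$ is invertible over $\CD_Q$.
\end{proof}

\section{Abstract towers}

We now keep only those properties of a rigid series that can be stated in first order logic, and drop the requirement that it be finite.

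\begin{definition}\label{de:tower}
A \emph{tower} consists of a group $G$ and the following data.
\begin{itemize}
\item[(T1)] A linearly ordered set $I$ of \emph{levels}, with a least element $0$ and a greatest element $m$, in which every $i\ne m$ has an immediate successor $i+1$.
\item[(T2)] For each level $i$, a division ring $D_i$ of characteristic zero and a homomorphism $\pi_i\colon G\to D_i^\times$ with kernel $G_i$. We require $G_0=G$, $G_m=1$, and $G_i\ge G_j$ for $i\le j$. For each $g\in G$ there must be a greatest level $i$ with $g\in G_i$, called the \emph{depth} of $g$.
\item[(T3)] For each level $i\ne m$, a left $D_i$-vector space $V_i$, on which $G$ acts through $\pi_i$, and a derivation $\delta_i\colon G\to V_i$ such that $G_{i+1}=\{g\in G_i\mid\delta_i(g)=0\}$.
\end{itemize}
These data must satisfy one further condition.
\begin{itemize}
\item[(T4)] Let $F$ be any free group of finite rank, $M$ a square matrix over $\MZ F$, and $\varphi\colon F\to G$ a homomorphism. If $\varphi^{-1}(G_i)$ matches a certificate for $M$, then $\pi_i\varphi(M)$ is invertible over $D_i$.
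\end{itemize}
\end{definition}

Regard a tower as a structure with four sorts: $G$, $I$, the disjoint union of the $D_i$, and the disjoint union of the $V_i$. Conditions (T1)--(T3) are finitely many first order sentences. Condition (T4) is one sentence for each matrix $M$ and each certificate for it, since matching a certificate is a condition on finitely many words in $\varphi(x_1),\ldots,\varphi(x_n)$. Hence towers are exactly the models of a recursively axiomatized theory, which we denote by $\CT$.

\begin{lemma}\label{le:finite_tower}
A finitely generated rigid group, with any rigid series, carries the structure of a tower.
\end{lemma}

\begin{proof}
Take $D_i=\CD_{G/G_i}$ and the derivations of Lemma \ref{le:embedding}. Condition (T4) follows from Lemma \ref{le:certificate} and (R3).
\end{proof}

For the next two statements fix a tower and a homomorphism $\varphi\colon F\to G$. Put $N_i=\varphi^{-1}(G_i)$. We suppress $\varphi$ when applying $\pi_i$, $\delta_i$ and depth to elements of $F$.

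\begin{lemma}\label{le:step}
Suppose that $F/N_i$ is RTFN.
\begin{itemize}
\item[(a)] Every matrix $M$ over $\MZ F$ has rank $\rk_{N_i}M$ over $D_i$.
\item[(b)] If $i\ne m$, then $N_{i+1}=N_i[R]$ for some finite $R\subseteq N_i$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), one inequality is (R2). The other follows from Lemma \ref{le:certificate} and (T4), applied to square submatrices.

For (b), choose a finite $R\subseteq N_{i+1}$ such that the rows $\partial R$ span the same subspace of $D_i^n$ as all the rows $\partial w$ with $w\in N_{i+1}$. By (a), $N_{i+1}\le N_i[R]$. Conversely, if $w\in N_i[R]$, then $\partial w$ is a left $D_i$-linear combination of the rows $\partial R$. Since $\delta_i$ vanishes on $R$, formula \eqref{eq:fox} gives $\delta_i(w)=0$. Hence $w\in N_{i+1}$.
\end{proof}

The following proposition deals with limit stages. The set $J$ in it is arbitrary; it need not be definable.

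\begin{proposition}\label{pr:limit}
Let $J\subseteq I$ be nonempty and put $N=\bigcap_{i\in J}N_i$. If $F/N$ is residually rigid, then $N=N_j$ for some level $j$ such that either $j=m$ or $N_{j+1}\ne N$.
\end{proposition}

\begin{proof}
Take $S_0$ and $P_1,\ldots,P_h$ from Theorem \ref{th:relative}. For each of these special subgroups $P$, fix the data of Definition \ref{de:special} and a certificate for $M_P$ matched by $N$. Let $\Omega\subset F$ be the finite set consisting of the elements $s$ and of the supports of the $p_k$ occurring in these certificates. Let $S\subseteq N$ be the finite set consisting of $S_0$, of $\Omega\cap N$, and of all the elements $r_l$.

Let $j$ be the least depth of an element of $S$, with $j=m$ if $S$ is empty. Then $S\subseteq N_j$, and $S\not\subseteq N_{j+1}$ if $j\ne m$. Every $i\in J$ satisfies $S\subseteq N_i$, hence $i\le j$. Therefore $N_j\le N$. It remains to prove that $N\le N_j$. Since $S_0\subseteq N_j$, it suffices to show that $N\cap P\le N_j$ for each of our special subgroups $P=\langle c_1,\ldots,c_k\rangle$.

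The $N_i$ form a chain and $\Omega$ is finite, so there is $i_0\in J$ with $\Omega\cap N_{i_0}=\Omega\cap N$. As $\Omega\cap N\subseteq N_j$, we have
\begin{equation}\label{eq:window}
\Omega\cap N_i=\Omega\cap N\qquad\text{for all }i_0\le i\le j .
\end{equation}
Let $p\in N\cap P$ and let $i$ be its depth. Then $i\ge i_0$. Suppose that $i<j$. By \eqref{eq:window} we have $\pi_i(s)\ne1$, and by \eqref{eq:window} and (T4) the matrix $M_P$ is invertible over $D_i$. Put
$$
a=(\pi_i(s)-1)^{-1}\delta_i(s),\qquad \delta'(w)=\delta_i(w)-(\pi_i(w)-1)a .
$$
Then $\delta'$ is a derivation which agrees with $\delta_i$ on $N_i$, and $\delta'(s)=0$. Each $r_l$ lies in $N_j\le N_{i+1}$, so $\pi_i(r_l)=1$ and $\delta'(r_l)=0$. Applying $\delta'$ to the equality $sc_ls^{-1}=r_l\,u_l(c_1,\ldots,c_k)$, we obtain
$$
\pi_i(s)\,\delta'(c_l)=\sum_{l'}\pi_i\!\left(\frac{\partial u_l}{\partial z_{l'}}(c_1,\ldots,c_k)\right)\delta'(c_{l'}),\qquad l=1,\ldots,k.
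$$
So the invertible matrix $\pi_i(M_P)$ annihilates the column $(\delta'(c_l))_l$, and $\delta'$ vanishes on $P$. Hence $\delta_i(p)=\delta'(p)=0$ and $p\in N_{i+1}$. This contradicts the choice of $i$. Thus $p\in N_j$.
\end{proof}

\begin{proposition}\label{pr:tower}
Every finitely generated subgroup of the group of a tower is fully residually rigid.
\end{proposition}

\begin{proof}
Write the subgroup as $\varphi(F)\cong F/N_m$. Let $J$ be the set of all levels $i$ for which $F/N_i$ is fully residually rigid. It contains $0$. Put $N=\bigcap_{i\in J}N_i$. Since the $N_i$ form a chain, $F/N$ is fully residually rigid.

Take $j$ from Proposition \ref{pr:limit}. If $j\ne m$, then Lemma \ref{le:step}(b) and Proposition \ref{pr:successor} show that $j+1\in J$. This is impossible, because $N_{j+1}$ is a proper subgroup of $N$. Hence $N=N_m$.
\end{proof}

\section{The universal theory}

\begin{theorem}\label{th:universal}
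The universal theory of the class of all rigid groups is decidable. It coincides with the universal theory of the class $\{Z_m\mid m\ge0\}$.
\end{theorem}

\begin{proof}
Consider the following statements about a system.
\begin{itemize}
\item[(1)] It has a solution in some $Z_m$.
\item[(2)] It has a solution in some rigid group.
\item[(3)] It has a solution in the group of some tower.
\end{itemize}
A solution has finitely generated image. So (1) and (2) are equivalent by Lemma \ref{le:embedding}, and (2) implies (3) by Lemma \ref{le:finite_tower}. By Proposition \ref{pr:tower}, (3) implies (2).

The groups $Z_m$ have uniformly solvable word problem, so the systems satisfying (1) can be enumerated. By G\"odel's completeness theorem, (3) fails exactly when $\CT$ proves that the system has no solution, so the systems for which it fails can be enumerated as well. Running both enumerations decides the problem.
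\end{proof}

\begin{corollary}
There is a computable function $f$ such that every system of total length at most $\ell$ which has a solution in a rigid group has a solution in $Z_{f(\ell)}$.
\end{corollary}

\begin{proof}
Up to renaming variables there are finitely many such systems. Select the solvable ones, find a solution for each, and use the inclusions $Z_m\le Z_{m+1}$.
\end{proof}

Any such $f$ grows at least linearly. Indeed, the system
$$
a_{i+1}=[a_i,b_i],\quad b_{i+1}=[a_i,b_i^{-1}]\quad(0\le i<k),\qquad a_k\ne1
$$
has a solution in a free group, and hence in a free solvable group. It has none in a group of derived length at most $k$.

\begin{theorem}\label{th:limit}
A finitely generated group satisfies the universal theory of the class of rigid groups if and only if it is fully residually rigid.
\end{theorem}

\begin{proof}
A system with a solution in a fully residually rigid group has a solution in a rigid group, which gives one implication. Conversely, let $Q$ satisfy the theory. Every finite set of equations and inequations satisfied by a fixed generating tuple of $Q$ has a solution in a finitely generated rigid group, hence in a tower. By the compactness theorem $Q$ embeds in the group of a tower, and Proposition \ref{pr:tower} applies.
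\end{proof}

\section{The torsion-free derived series}

We recall the definition from \cite{Harvey}. Put $G_H^{(0)}=G$. The group $G/G_H^{(j)}$ is poly-(torsion-free abelian), so its group ring has an Ore field $\CK_j$. The next term $G_H^{(j+1)}$ is the kernel of
$$
G_H^{(j)}\longrightarrow \CK_j\otimes_{\MZ[G/G_H^{(j)}]}\ G_H^{(j)}/[G_H^{(j)},G_H^{(j)}].
$$
Let $r_j(G)$ be the $\CK_j$-dimension of the target. It is the rank of the module $G_H^{(j)}/G_H^{(j+1)}$. By construction all the groups $G/G_H^{(j)}$ are rigid.

Let $G=\langle x_1,\ldots,x_n\mid R\rangle$ with $R$ finite. Let $H_j$ be the preimage of $G_H^{(j)}$ in $F$, and put $H_\omega=\bigcap_{j<\omega}H_j$. The abelianization of $G_H^{(j)}$ is the module of cycles of $\Cay(F/H_j)$ modulo the submodule generated by the flows of $R$. Ore localization is exact, so
\begin{equation}\label{eq:harvey}
H_{j+1}=H_j[R].
\end{equation}
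For the same reason, if $\rho_j=\rk_{H_j}\partial R$, then $r_j(G)=n-1-\rho_j$ when $H_j\ne F$, and $r_j(G)=n-\rho_j$ when $H_j=F$.

The group $F/H_\omega$ is residually rigid. By Corollary \ref{co:continuity}, every matrix $M$ over $\MZ F$ satisfies $\rk_{H_j}M=\rk_{H_\omega}M$ for all large $j$. Applying this to $\partial R$ and to $\partial(R\cup\{w\})$ for $w\in H_\omega$, and using \eqref{eq:harvey}, we get
\begin{equation}\label{eq:fixed}
H_\omega[R]=H_\omega .
\end{equation}

Let $\CT_R$ be the theory obtained from $\CT$ by adding constants for the images of $x_1,\ldots,x_n$ and the following axioms:
\begin{itemize}
\item $r=1$ for each $r\in R$;
\item for each $w\in F$, the sentence saying that at every level $i\ne m$ one has $w\in N_{i+1}$ if and only if $w\in N_i$ and $\partial w$ lies in the left $D_i$-span of the rows $\partial R$.
\end{itemize}
These axioms can be listed effectively from $R$. By \eqref{eq:harvey} and Lemma \ref{le:finite_tower}, each group $F/H_k$ with the series $(H_i/H_k)_{i\le k}$ gives a model of $\CT_R$.

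\begin{lemma}\label{le:models}
In every model of $\CT_R$ we have $H_\omega\le N_m$.
\end{lemma}

\begin{proof}
Identify natural numbers with the corresponding successors of the level $0$, as long as these exist. By Lemma \ref{le:step}(a) and the new axioms, $N_{i+1}=N_i[R]$ whenever $i\ne m$ and $F/N_i$ is RTFN. Hence $N_i=H_i$ for all such natural numbers $i$. If $m$ is one of them, we are done.

Otherwise apply Proposition \ref{pr:limit} to $J=\{0,1,2,\ldots\}$. It gives a level $j$ with $N_j=H_\omega$ such that $j=m$ or $N_{j+1}\ne H_\omega$. If $j\ne m$, then $N_{j+1}=H_\omega[R]=H_\omega$ by \eqref{eq:fixed}. Therefore $j=m$.
\end{proof}

\begin{theorem}\label{th:harvey}
There is an algorithm which, given a finite presentation of a group $G$ and a word $w$, decides whether $w\in\bigcap_{j<\omega}G_H^{(j)}$.
\end{theorem}

\begin{proof}
First, membership in $H_j$ and the function $\rk_{H_j}$ are computable, uniformly in $j$ and $R$. Indeed, suppose that membership in $H_j$ is decidable. If a square matrix is invertible over $\CK_j$, we can find a certificate for it matched by $H_j$. If it is not, then by the Ore condition we can find a nontrivial relation among its rows over $\MZ[F/H_j]$. So $\rk_{H_j}$ is computable, and \eqref{eq:harvey} then decides membership in $H_{j+1}$.

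It follows that the words outside $H_\omega$ can be enumerated. By Lemma \ref{le:models}, and because every $F/H_k$ gives a model, a word $w$ lies in $H_\omega$ if and only if $\CT_R$ proves $w=1$. So the words in $H_\omega$ can be enumerated too.
\end{proof}

\begin{theorem}\label{th:ranks}
There is an algorithm which, given a finite presentation of $G$, computes an index $k$ such that $r_j(G)=r_k(G)$ for all $j\ge k$, together with $r_0(G),\ldots,r_k(G)$. In particular, it is decidable whether the torsion-free derived series of $G$ becomes constant after finitely many steps.
\end{theorem}

\begin{proof}
The computable sequence $\rho_j$ is nondecreasing by (R2), and it is eventually equal to $\rho=\rk_{H_\omega}\partial R$. For an integer $b$, let $\sigma_b$ be the sentence saying that $\partial R$ has rank at most $b$ over $D_i$ at every level $i$.

In any model of $\CT_R$, each $\pi_i$ factors on $F$ through $F/H_\omega$, by Lemma \ref{le:models}. So (R2) shows that $\CT_R$ proves $\sigma_\rho$. The models $F/H_k$ show that it does not prove $\sigma_b$ for any $b<\rho$. Search for an index $k\ge1$ together with a proof of $\sigma_{\rho_k}$ from $\CT_R$. The search terminates, and then $\rho_j=\rho_k$ for all $j\ge k$. Either $H_j=F$ for all $j$, or $H_j\ne F$ for all $j\ge1$. In both cases $r_j(G)=r_k(G)$ for all $j\ge k$.

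Finally, $G_H^{(j+1)}=G_H^{(j)}$ if and only if $r_j(G)=0$. So the series is eventually constant if and only if $r_k(G)=0$.
\end{proof}

\end{document}
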